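# The exact essential singularity in the large deviations of truncated linear statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum $\sum_{n\le\kappa N}f(x_n)$ over the largest eigenvalues of an invariant random matrix is predicted to undergo a phase transition of infinite order at its typical value. We prove this prediction for one-cut ensembles and monotonic analytic $f$, and we compute the singularity. The large deviation function is an analytic function plus a universal term, asymptotic to $g^2\Delta^2/16\pi^2$. Here $2\Delta$ is the gap that opens in the Coulomb gas and $g$ is the jump of the force across it. The relative error is exponentially small, and all further corrections are generated by a convergent series. For non-intersecting Brownian interfaces, the known estimate $O(\epsilon\,e^{-\gamma/\epsilon})$ is replaced by the equivalent $A\epsilon^2e^{-2\gamma/\epsilon}$, with $A$ explicit. The formula also holds for non-monotonic $f$ and gives a necessary and sufficient condition for a singularity. It reveals singularities $e^{-\mathrm{const}/|\epsilon|^m}$ with $m>1$, two-sided singularities, and cases with no singularity.

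## 1 Introduction

Many observables of chaotic conductors, trapped fermions and fluctuating interfaces are sums over the eigenvalues of a random matrix. In an invariant ensemble the eigenvalues have the joint density

$$
\mathcal P(x_1,\dots,x_N)\propto\prod_{i<j}|x_i-x_j|^\beta\prod_{n=1}^N w(x_n)\,e^{-\beta NV(x_n)/2},\tag{1.1}
$$

which is the Gibbs weight of a gas of charges with logarithmic repulsion. An atypical value of an observable deforms this gas. A change in the shape of the deformed density then appears as a singularity of the large deviation function, most often of third order [6].

Grabsch, Majumdar and Texier [1] studied in this way the truncated linear statistics

$$
s_N=\frac1N\sum_{n=1}^{N_1}f(x_n),\qquad x_1>\dots>x_N,\qquad \frac{N_1}{N}\to\kappa\in(0,1).
$$

Its large deviation function is

$$
\Phi_\kappa(s)=-\lim_{\delta\to0}\lim_{N\to\infty}\frac{2}{\beta N^2}\ln\mathrm{Prob}\{|s_N-s|<\delta\},\tag{1.2}
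$$

where the upper and lower limits in $N$ must lead to the same value. For monotonic $f$ they found two phases, which meet at the typical value $s_0$. In Phase 1 an exponentially small gap separates the top $N_1$ charges from the others. In Phase 2 the density has a logarithmic peak. For the Laguerre ensemble with $f(x)=\sqrt x$, they estimated the difference between the two branches of $\Phi_\kappa$ as $O(\epsilon\,e^{-\gamma/\epsilon})$, with $\epsilon=s-s_0$ and $\gamma$ explicit.

Grabsch [2] extended this saddle point analysis to non-monotonic $f$. He found a second line of infinite order transitions, and observed that no change of phase occurs where the two lines cross. Truncated statistics have also been studied at the soft edge [4], in the one-dimensional plasma [5], and in the Gaussian regime of fluctuations [7]. For the untruncated sum of $\sqrt{x_n}$, an essential singularity produced by the hard edge had been obtained earlier by Nadal and Majumdar [3].

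Three questions remain. First, an upper bound does not give the size of the singular term, and does not even exclude that it vanishes. To our knowledge no equivalent has been obtained for $0<\kappa<1$. Second, the saddle point calculations assume the shape of the support. Third, the gap estimate of [1] breaks down when $f'$ vanishes at the truncation point, which can happen even for strictly monotonic $f$. We settle these questions for regular one-cut ensembles and analytic $f$.

### 1.1 Main results

Let $s_*$ be a value at which the optimal density $\rho_*$ has neither a gap nor a peak, and let $\mu_*$ be the corresponding Lagrange multiplier. The precise hypotheses (H1)–(H3) are given in Section 2. The main example is the typical value, for which $\mu_*=0$.

Let $[a_*,d_*]$ be the support of $\rho_*$, and define $q_*$ by $\int_{q_*}^{d_*}\rho_*=\kappa$. Parametrise $x,t\in[a_*,d_*]$ by angles $\theta,\vartheta\in[0,\pi]$, with $x=\frac{a_*+d_*}2+\frac{d_*-a_*}2\cos\theta$, and set

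$$
C(x,t)=\frac1{\pi^2}\sum_{n\ge1}\frac{\sin n\theta\,\sin n\vartheta}{n}=\frac1{2\pi^2}\ln\left|\frac{\sin\frac{\theta+\vartheta}2}{\sin\frac{\theta-\vartheta}2}\right|,
$$

$$
\tau=\int_{q_*}^{d_*}C(q_*,t)f'(t)\,dt,\qquad 
\sigma^2=\int_{q_*}^{d_*}\!\!\int_{q_*}^{d_*}C(x,t)f'(x)f'(t)\,dx\,dt>0.\tag{1.3}
$$

If positivity of the density is ignored, the saddle point equations have a one-cut solution $\hat\rho$ for every multiplier $\mu$ near $\mu_*$. We construct it in Section 3.3 and call it the *analytic branch*. Near its truncation point $\hat q(\mu)$,

$$
\hat\rho(x)=r(\mu)-\frac{g(\mu)}{2\pi^2}\ln|x-\hat q|+o(1),\qquad g(\mu)=\mu f'(\hat q(\mu)).\tag{1.4}
$$

The functions $\hat q$, $r$ and $\hat s=\int_{\hat q}f\hat\rho$ are analytic in $\mu$. At $\mu_*$ they satisfy

$$
g=0,\qquad r=\rho_*(q_*),\qquad \hat q'=-\frac{\tau}{\rho_*(q_*)},\qquad \hat s'=-\sigma^2.\tag{1.5}
$$

The excess energy of $\hat\rho$ is an analytic function $\hat\Phi_\kappa$ of $\hat s$.

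**Theorem.** *Assume (H1)–(H3) and $\beta>0$. Near $s_*$ the limit (1.2) exists, is infinitely differentiable, and is analytic for $s\ne s_*$. If $s=\hat s(\mu)$, then*

$$
\boxed{\;\Phi_\kappa(s)-\hat\Phi_\kappa(s)=
\begin{cases}
0, & g\ge0,\\[1mm]
\dfrac{g^2}{4\pi^2}\,e^{-4\pi^2r/|g|}\Big[1+O\big(g^{-4}e^{-2\pi^2r/|g|}\big)\Big], & g<0.
\end{cases}\;}\tag{1.6}
$$

*The optimal density at multiplier $\mu$ is unique. It equals $\hat\rho$ when $g\ge0$. When $g<0$ it has exactly one gap, of width $4e^{-2\pi^2r/|g|}(1+O(\zeta))$, and its truncated statistics equals*

$$
s(\mu)=\hat s(\mu)+\sum_{n\ge1}s^{(n)}(\mu)\,\zeta^n,\qquad \zeta=g^{-4}e^{-4\pi^2r/|g|}.\tag{1.7}
$$

*The series converges to an analytic function of $(\mu,\zeta)$ near $(\mu_*,0)$, and $\Phi_\kappa'(s(\mu))=-\mu$.*

The ensemble and the observable enter (1.6) only through the two local quantities in (1.4). This gives a classification of the singularities. Write $\epsilon=s-s_*$.

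**Corollary.** *$\Phi_\kappa$ is analytic at $s_*$ if and only if $g\ge0$ near $\mu_*$. Otherwise, let $g\sim g_m(\mu-\mu_*)^m$ with $g_m\neq0$. On each side where $g<0$,*

$$
\ln\big(\Phi_\kappa-\hat\Phi_\kappa\big)\sim-\frac{4\pi^2\rho_*(q_*)\,\sigma^{2m}}{|g_m|\,|\epsilon|^m}.\tag{1.8}
$$

*At the typical value, let $k\ge0$ be the order of vanishing of $f'$ at $q_*$. If $k=0$ or $\tau\ne0$, then*

$$
m=k+1,\qquad g_m=\frac{f^{(k+1)}(q_*)}{k!}\left(\frac{-\tau}{\rho_*(q_*)}\right)^k.\tag{1.9}
$$

*In particular, every monotonic $f$ gives a one-sided essential singularity at the typical value.*

For the interface model of [1], let $c_0=q_*$ be the typical truncation point, and put $\Lambda_0=\ln(c_0/4)$ and $Y=4-c_0+c_0\Lambda_0$. The constant of [1] is $\gamma=Y\sqrt{4-c_0}/\pi$. We obtain, as $\epsilon\to0^+$,

$$
\Phi_\kappa(s_0+\epsilon)-\hat\Phi_\kappa(s_0+\epsilon)=A\,\epsilon^2e^{-2\gamma/\epsilon}\,\big(1+O(\epsilon)\big),\tag{1.10}
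$$

$$
A=\frac{4\pi^2(4-c_0)^2}{c_0Y^2}\exp\left[\frac{3c_0\Lambda_0^2-(4-c_0)^2}{Y}-\frac{2c_0\Lambda_0}{4-c_0}-4\right].\tag{1.11}
$$

The singular term is thus of the order of the square of the earlier estimate.

### 1.2 Outline of the paper

Section 2 states the hypotheses. Section 3 proves the Theorem and the Corollary. Section 4 treats the interfaces of [1] and the trapped fermions of [2], and Section 5 concludes. Three lemmas are proved in the appendices.

## 2 The model

The eigenvalues lie in a closed interval $D\subseteq\mathbb R$. The potential $V:D\to(-\infty,\infty]$ is continuous and finite in the interior of $D$, and $f:D\to\mathbb R$ is continuous. The weight $w$ is a product of factors $|x-e|^{\alpha_e}$, $\alpha_e>-1$, over the finite endpoints $e$ of $D$.

For a probability measure $\rho$ with quantile function $Q$, set

$$
U(x)=-\int\ln|x-t|\,\rho(dt),\qquad \mathscr E[\rho]=\int (U+V)\,d\rho,\qquad T[\rho]=\int_{1-\kappa}^1f(Q(t))\,dt.
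$$

The free energy is

$$
F(\mu)=\min_\rho\big(\mathscr E[\rho]+\mu T[\rho]\big).\tag{2.1}
$$

We assume the following at $\mu_*$.

- **(H1)** For some $\delta_0>0$, $\min(V,V+\mu f)\ge(2+\delta_0)\ln|x|$ for all large $|x|$ in $D$ and all $|\mu-\mu_*|\le\delta_0$.
- **(H2)** The minimiser $\rho_*$ of (2.1) at $\mu_*$ is unique. Its support is an interval $[a_*,d_*]$, inside which its density is continuous and positive. The potential $V$ is analytic near $[a_*,d_*]$, and $f$ is analytic and non-constant near $[q_*,d_*]$.
- **(H3)** Each edge $e$ is either soft (interior to $D$, with $\rho_*\asymp|x-e|^{1/2}$) or hard (an endpoint of $D$, with $\rho_*\asymp|x-e|^{-1/2}$). To the left of $a_*$, $2U_*+V$ is strictly larger than its value at $a_*$. To the right of $d_*$, $2U_*+V+\mu_*f$ is strictly larger than its value at $d_*$.

We put $s_*=T[\rho_*]$. For $\mu_*=0$, uniqueness is automatic, and the conditions on $\rho_*$ say that $V$ is one-cut regular in the usual sense. This covers the Gaussian, Laguerre and Jacobi ensembles. Nothing is assumed about the minimisers for $\mu\ne\mu_*$. Section 4.2 verifies the hypotheses in a case with $\mu_*\neq0$.

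## 3 Coulomb gas analysis

The densities in Section 3.2 are those of [1, 2], rewritten in a form suited to a small gap. The use of the implicit function theorem for the endpoints follows Kuijlaars and McLaughlin [12]. Throughout, $\mu$ is close to $\mu_*$.

### 3.1 Saddle point equations

The functional in (2.1) need not be convex, so we start from an arbitrary minimiser.

**Lemma 1** (Appendix A). *Minimisers exist. Each has support $[a,b]\cup[c,d]$ with $b\le c$, and gives mass $\kappa$ to $[c,d]$. As $\mu\to\mu_*$, $(a,b,c,d)\to(a_*,q_*,q_*,d_*)$ for any choice of minimisers. For some constants $\ell_1,\ell_2$,*

$$
\begin{aligned}
\psi_1&:=2U+V-\ell_1 &&\text{is }0\text{ on }[a,b]\text{ and }\ge0\text{ on }D\cap(-\infty,c],\\
\psi_2&:=2U+V+\mu f-\ell_2 &&\text{is }0\text{ on }[c,d]\text{ and }\ge0\text{ on }D\cap[b,\infty).
\end{aligned}\tag{3.1}
$$

### 3.2 Solution of the saddle point equations

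Write $b=q-\Delta$ and $c=q+\Delta$, and collect the other parameters in $p=(\mu,a,d,q)$. Let $\Sigma=[a,b]\cup[c,d]$ and $\bar x=(a+d)/2$. Define

$$
W=V+\mu\,(f-f(q))\mathbf 1_{x>q},\qquad K(x,t)=\frac{W'(t)-W'(x)}{t-x},\qquad \omega(x)=\sqrt{(x-a)(d-x)}.
$$

Let $y(z)=\sqrt{(z-a)(z-d)}$ and $P(z)=\sqrt{(z-q)^2-\Delta^2}$, both asymptotic to $z$ at infinity. On $\Sigma$ put $\chi(x)=P(x)/(x-q)\in[0,1]$. For arbitrary $(p,\Delta)$ near $(p_*,0)$, define

$$
B(x)=1+\frac{\bar x-x}{2}W'(x)+\frac1{2\pi}\int_\Sigma K(x,t)\frac{\omega(t)}{\chi(t)}\,dt,\tag{3.2}
$$

and, when $\Delta>0$,

$$
\Gamma=1+\frac1{2\pi}\int_\Sigma\frac{W'\omega}{P}\,dt.\tag{3.3}
$$

We use two standard facts. First, a signed measure of finite energy on an interval is determined by its mass and by its potential there, up to a constant [10, Lemma I.1.8]. Second, an inverse square root divergence at an edge makes $\psi_i$ decrease with infinite slope just outside that edge. By (3.1), such a divergence can occur only at an endpoint of $D$.

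**One interval ($\Delta=0$).** Both equalities in (3.1) hold at $q$, so $2U+W$ is constant on $[a,d]$. Tricomi's formula [11] gives

$$
\rho=\frac{B}{\pi\omega},\qquad B(x)=1+\frac1{2\pi}\,\mathrm{PV}\!\int_a^d\frac{W'(t)\omega(t)}{t-x}\,dt.\tag{3.4}
$$

This $B$ agrees with (3.2) for $\chi=1$.

**Two intervals ($\Delta>0$).** Each group of charges lies in an analytic external field. Its density is therefore an analytic function divided by the square root of the product of the distances to its edges. By the second fact, the resolvent $G(z)=\int\rho(dt)/(z-t)$ is bounded near $b$ and $c$.

On $\Sigma$ we have $G_++G_-=W'$. Hence $Gy/P$ has jump $i\omega W'/P$ across $\Sigma$, and it vanishes at infinity. It follows that

$$
G(z)=\frac{P(z)}{2\pi y(z)}\int_\Sigma\frac{W'(t)\omega(t)}{P(t)(t-z)}\,dt.\tag{3.5}
$$

The normalisation $G\sim1/z$ is the *gap equation* $\Gamma=0$.

In the same way, $y/P=1+\pi^{-1}\int_\Sigma\omega\,dt/(P(t)(t-z))$. This gives

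$$
\mathrm{PV}\!\int_\Sigma\frac{\omega(t)\,dt}{P(t)(t-x)}=-\pi\quad(x\in\Sigma),\qquad \int_\Sigma\frac{\omega}{P}\,dt=\pi(\bar x-q).
$$

The density associated with (3.5) is then

$$
\varrho(x)=\frac{P(x)}{2\pi^2\omega(x)}\left[\int_\Sigma K(x,t)\frac{\omega(t)}{P(t)}\,dt-\pi W'(x)\right]=\frac{\chi(x)\,(B(x)-\Gamma)}{\pi\omega(x)}.\tag{3.6}
$$

The second form follows from $P(x)/P(t)=\chi(x)\,[1/\chi(t)-(t-x)/P(t)]$.

**A common set of equations.** For $\varphi$ analytic near $[q_*,d_*]$, define

$$
I_\varphi=\int_c^d\varphi\varrho\,dx+\Gamma\int_q^d\frac{\varphi\,dx}{\pi\omega}\quad(\Delta>0),\qquad I_\varphi=\int_q^d\frac{\varphi B\,dx}{\pi\omega}\quad(\Delta=0).
$$

For a minimiser, $I_\varphi=\int_c^d\varphi\rho$ in both cases. The term containing $\Gamma$ makes $I_\varphi$ continuous at $\Delta=0$ for arbitrary $p$. Put

$$
u=\Delta^2,\qquad L=\ln\Delta,
$$

with $uL^j=0$ at $\Delta=0$.

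**Lemma 2** (Appendix B). *In the following, each $X_j$ denotes an analytic function of $(p,u)$ near $(p_*,0)$.*

*(i) For $\Delta\ge0$, each of $B(a)$, $B(d)$ and $I_\varphi$ has the form $X_0+X_1uL+X_2uL^2$.*

*(ii) Let $g(p)=\mu f'(q)$. There is an analytic function $r(p)$ such that the density (3.4) satisfies, uniformly in $p$,*

$$
\frac{B(x)}{\pi\omega(x)}=r(p)-\frac{g(p)}{2\pi^2}\ln|x-q|+O\big(|(x-q)\ln|x-q||\big),\tag{3.7}
$$

*and such that, for $\Delta>0$,*

$$
\frac{\Gamma}{\pi\omega(q)}=r(p)-\frac{g(p)}{2\pi^2}\ln\frac\Delta2+u\,(X_0+X_1L).\tag{3.8}
$$

Since $\rho_*$ is continuous and positive at $q_*$, (3.7) gives $g(p_*)=0$ and $r(p_*)=\rho_*(q_*)>0$.

If an edge $e_*$ is hard, then $B(e_*)>0$. By continuity $B(e)>0$, so $e$ remains at the endpoint of $D$. Every minimiser therefore satisfies

$$
B(e)=0\ \text{ at soft edges},\qquad e=e_*\ \text{ at hard edges},\qquad I_1=\kappa.\tag{3.9}
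$$

### 3.3 The analytic branch

**Lemma 3** (Appendix C). *At $(p_*,0)$, the Jacobian of (3.9) with respect to $(a,d,q)$ is diagonal and invertible. The solution of (3.9) with $\Delta=0$ satisfies (1.5).*

Treat $u$, $uL$ and $uL^2$ as three independent small variables. By Lemma 2 and the analytic implicit function theorem, (3.9) has the unique local solution

$$
p=\mathbf p(\mu,u,uL,uL^2),\qquad\mathbf p\ \text{analytic}.\tag{3.10}
$$

The analytic branch $\hat\rho$ is the possibly signed density (3.4) at $\hat p=\mathbf p(\mu,0,0,0)$. Hats denote quantities evaluated on it. From now on $r=r(\hat p)$ and $g=g(\hat p)$, as in (1.4).

Set $\hat F=\mathscr E[\hat\rho]+\mu\hat s$ and $\hat\Phi_\kappa(\hat s)=\mathscr E[\hat\rho]-F(0)$. We need the thermodynamic identity $\hat F'=\hat s$ [14] for this signed density. We have

$$
\hat F=\int(\hat U+\hat W)\,d\hat\rho+\kappa\mu f(\hat q).
$$

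Let $\hat\psi=2\hat U+\hat W-\mathrm{const}$ be normalised to vanish on $[\hat a,\hat d]$. If $\delta$ denotes the difference between two values $\mu'$ and $\mu$, then

$$
\delta\hat F=\tfrac12\int(\hat\psi_\mu+\hat\psi_{\mu'})\,\delta\hat\rho+\tfrac12\int\delta\hat W\,(\hat\rho_\mu+\hat\rho_{\mu'})+\kappa\,\delta\big(\mu f(\hat q)\big).
$$

The first integral comes only from intervals of length $O(\delta\mu)$ at the soft edges. There the densities and the derivatives of $\hat\psi$ are bounded, so it is $O(\delta\mu^2)$. In the second, $\delta\hat W/\delta\mu$ is bounded and tends almost everywhere to $\big(f-\frac{d}{d\mu}[\mu f(\hat q)]\big)\mathbf 1_{x>\hat q}$. Hence $\hat F'=\hat s$. In particular $\hat F$ and $\hat\Phi_\kappa$ are analytic.

### 3.4 The two phases

Take any minimiser. If $\Delta=0$, then $\rho=\hat\rho$ by (3.10), and positivity in (3.7) forces $g\ge0$.

If $\Delta>0$, inserting (3.10) into (3.8) turns the gap equation into

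$$
g\ln\frac\Delta2-2\pi^2r=\sum_{j=0}^3uL^j\,H_j(\mu,u,uL,uL^2),\tag{3.11}
$$

with $H_j$ analytic. As $\mu\to\mu_*$, the right side tends to zero and $r\to\rho_*(q_*)>0$. This forces $g<0$ and $|L|\asymp1/|g|$.

Thus the minimiser is $\hat\rho$ when $g\ge0$, and it has a gap when $g<0$. In the second case set

$$
\hat\Delta=2e^{2\pi^2r/g},\qquad \Delta=\hat\Delta\,e^\eta.
$$

The left side of (3.11) equals $g\eta$, so $\eta=O(uL^4)\to0$. Moreover,

$$
uL^j=4\zeta\,e^{2\eta}g^{4-j}\big(2\pi^2r+g\ln2+g\eta\big)^j.
$$

For $j\le3$ this is divisible by $g$. After division by $g$, (3.11) reads

$$
\eta=\zeta\,H(\mu,\zeta,\eta),
$$

with $H$ analytic near $(\mu_*,0,0)$. This equation has a unique small solution $\eta=O(\zeta)$, analytic in $(\mu,\zeta)$.

The minimiser is therefore unique, and its gap has the width stated in the Theorem. Its truncated statistics $s(\mu)=I_f$ is an analytic function of $(\mu,\zeta)$ that reduces to $\hat s$ at $\zeta=0$. This proves (1.7).

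Extend $\zeta(\mu)$ by zero where $g\ge0$. It is then infinitely differentiable, because $r>0$. It is also analytic for $\mu\ne\mu_*$, because $g$ either has an isolated zero or vanishes identically. The function $s(\mu)$ inherits both properties.

Finally, (2.1) gives $F(\mu')\le F(\mu)+(\mu'-\mu)s(\mu)$. Exchanging $\mu$ and $\mu'$ and using the continuity of $s$, we get

$$
F'(\mu)=s(\mu),\qquad F''(\mu_*)=-\sigma^2<0.\tag{3.12}
$$

### 3.5 The energy of the gap

Let $g<0$. Then $\hat\rho$ is negative on a small interval around $\hat q$, and $F-\hat F$ is the cost of restoring positivity. We show that this cost reduces to an integral over the gap.

By (3.10), $p-\hat p=O(uL^2)$, which is much smaller than $\Delta$. So $\hat q$ lies in the gap, and $\rho-\hat\rho$ has zero mass on each side of $\hat q$. Let $\psi$ equal $\psi_1$ for $x<\hat q$ and $\psi_2$ for $x>\hat q$. It differs from $2U+\hat W$ by a constant on each side. Therefore

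$$
F-\hat F=\int(U+\hat U+\hat W)\,d(\rho-\hat\rho)=\tfrac12\int\hat\psi\,d\rho-\tfrac12\int\psi\,d\hat\rho.
$$

Outside the gap, only intervals of length $O(uL^2)$ at the soft edges contribute. The densities, $\psi'$ and $\hat\psi'$ are uniformly bounded there, so these intervals contribute $O(u^2L^4)$.

Let $M(x)=\int_{\hat q}^x\hat\rho$. The function $\psi$ vanishes at $b$ and $c$, and $M$ vanishes where $\psi$ jumps. Integration by parts gives

$$
F-\hat F=\tfrac12\int_b^c\psi'(x)M(x)\,dx+O(u^2L^4).\tag{3.13}
$$

Put $x=q+\Delta\xi$ with $|\xi|<1$. By (3.7), $\hat\rho=-(g/2\pi^2)\ln(2|x-\hat q|/\hat\Delta)+O(\Delta|L|)$ in the gap. We integrate, then replace $\hat q$ by $q$ and $\hat\Delta$ by $\Delta$. Since $gL$ is bounded,

$$
M(x)=-\frac{g\Delta}{2\pi^2}\,\xi\,\big(\ln2|\xi|-1\big)+O(uL^2).\tag{3.14}
$$

Next, $\psi'=\hat W'-2G$. In the gap, (3.5) reads

$$
2G(x)=\frac{|P(x)|}{\pi\omega(x)}\int_\Sigma\frac{W'(t)\omega(t)}{|P(t)|\,|t-x|}\,dt.
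$$

On each of the two intervals, replace $W'(t)\omega(t)$ by the value at $x$ of its analytic continuation. The error is $O\big(\Delta\int_\Sigma dt/|P|\big)=O(\Delta|L|)$. Extending the intervals to infinity costs $O(\Delta)$. The elementary integral

$$
|P(x)|\int_c^\infty\frac{dt}{P(t)(t-x)}=\arccos(-\xi)
$$

and its mirror image give $2G=V'+(\mu f'/\pi)\arccos(-\xi)+O(\Delta|L|)$. Hence

$$
\psi'(x)=\frac g\pi\,\mathrm{sgn}(\xi)\arccos|\xi|+O(\Delta|L|).\tag{3.15}
$$

This holds except between $q$ and $\hat q$, where $\psi'$ is bounded.

The integral that remains is

$$
\int_0^1\xi(\ln2\xi-1)\arccos\xi\,d\xi=\int_0^{\pi/2}\sin^2\theta\left(\tfrac12\ln(2\sin\theta)-\tfrac34\right)d\theta=\frac\pi{16}-\frac{3\pi}{16}=-\frac\pi8.
$$

Inserting (3.14) and (3.15) into (3.13), we obtain

$$
F-\hat F=\frac{g^2\Delta^2}{16\pi^2}+O(\Delta^3L^2)=\frac{g^2}{4\pi^2}\,e^{4\pi^2r/g}\Big[1+O\big(g^{-4}\hat\Delta\big)\Big].\tag{3.16}
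$$

### 3.6 Large deviation function and infinite order phase transition

We use the Laplace principle for log-gases ([8]; see [9] for general domains and reference measures). Consider a closed interval, a continuous potential with the growth in (H1), and a bounded, weakly continuous functional $\Psi$ of the empirical measure. Let $Z_N$ be the integral of $e^{-\beta N^2\Psi/2}$ against the unnormalised weight (1.1). Then

$$
-\frac{2}{\beta N^2}\ln Z_N\to\min(\mathscr E+\Psi).
$$

We claim that

$$
-\frac2{\beta N^2}\ln\big\langle e^{-\beta N^2\mu s_N/2}\big\rangle\to F(\mu)-F(0).\tag{3.17}
$$

To bound the average from below, restrict the eigenvalues to a compact interval containing the support of the minimiser. There $T$ is bounded and continuous.

To bound it from above, take $\min(V,V+\mu f)$ as the potential. The remaining functional is

$$
\int_0^{1-\kappa}(\mu f)_-(Q)\,dt+\int_{1-\kappa}^1(\mu f)_+(Q)\,dt,
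$$

where $(\cdot)_\pm\ge0$ are the positive and negative parts. Truncate the integrands at a finite level and apply the Laplace principle. As the level increases, the minima increase to $F(\mu)$, because the energy has compact sublevel sets. In both bounds the integrands are bounded, so replacing $N_1/N$ by $\kappa$ costs $o(1)$. This proves (3.17).

Since $F$ is differentiable, (3.17) and Chebyshev's inequality show that $s_N\to F'(\mu)$ in probability under the tilted law. Undoing the tilt gives

$$
\Phi_\kappa(s)=F(\mu)-F(0)-\mu s\qquad\text{at }s=F'(\mu).
$$

By (3.12), this covers a neighbourhood of $s_*$, gives the stated regularity, and yields $\Phi_\kappa'(s(\mu))=-\mu$.

Now fix $s=\hat s(\mu)$. Then $\Phi_\kappa(s)+F(0)$ is the local maximum over $\mu'$ of $F(\mu')-\mu's$, and $F''\le-\sigma^2/2$. Therefore

$$
0\le\Phi_\kappa(s)-\hat\Phi_\kappa(s)-\big(F(\mu)-\hat F(\mu)\big)\le\frac{(s(\mu)-\hat s(\mu))^2}{\sigma^2}=O(\zeta^2).
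$$

Together with (3.16), this proves (1.6) and completes the proof of the Theorem. ∎

For the Corollary, (1.6) shows that $\Phi_\kappa$ and $\hat\Phi_\kappa$ have the same Taylor series at $s_*$, and that they differ exactly where $g<0$. This gives the criterion for analyticity. Equations (1.8) and (1.9) follow from (1.5). If $f$ is monotonic, then $k$ is even, and $\tau\ne0$ because $C>0$. So $m$ is odd and $g$ changes sign. ∎

## 4 Applications

### 4.1 Centre of mass of the highest interfaces

The rescaled squared heights of $N$ non-intersecting Brownian interfaces above a substrate follow (1.1) with $V(x)=x$ on $[0,\infty)$ [3]. The centre of mass of the highest interfaces corresponds to $f(x)=\sqrt x$ [1].

The hypotheses hold at $\mu_*=0$, with $\rho_*=\frac1{2\pi}\sqrt{(4-x)/x}$. The point $c_0$ is defined by $\int_{c_0}^4\rho_*=\kappa$.

We drop the hats on $q$ and $d$, and write $\nu=\mu/\pi$, $v=\sqrt{d-q}$, $\Lambda=\ln(q/d)$ and $\theta=\arctan(v/\sqrt q)$. Equations (3.4) and (3.9) give the Phase 2 solution of [1]:

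$$
\hat\rho(x)=\frac1{2\pi}\sqrt{\frac{d-x}x}+\frac{\nu}{4\pi\sqrt x}\ln\frac{v+\sqrt{d-x}}{|v-\sqrt{d-x}|},
$$

$$
d=4-2\nu v,\qquad 2\pi\kappa=4\theta-v\sqrt q+\nu\sqrt q\,\Lambda,\qquad 2\pi\hat s=\tfrac23v^3+\nu v^2.\tag{4.1}
$$

Comparison with (1.4) gives $g=\pi\nu/(2\sqrt q)$ and $e^{2\pi^2r/g}=4v^2e^{2v/\nu}$. For $\nu<0$, the Theorem yields

$$
\Phi_\kappa(\hat s)-\hat\Phi_\kappa(\hat s)=\frac{\nu^2v^4}{q}\,e^{4v/\nu}\Big[1+O\big(\nu^{-4}e^{2v/\nu}\big)\Big].\tag{4.2}
$$

It remains to express $\nu$ in terms of $\epsilon$. Let primes denote derivatives in $\nu$. Using $\theta'=(\sqrt q\,v'-v(\sqrt q)')/d$ and $\Lambda'=-2v\theta'/\sqrt q$, we find from (4.1)

$$
q'=\frac{2q\Lambda}{2v-\nu\Lambda},\qquad 2(v+\nu)v'=-2v-q',\qquad -2\pi\hat s'=v^2+vq'.
$$

With $v_0=\sqrt{4-c_0}$, expansion at $\nu=0$ gives

$$
v=v_0-\Big(1+\frac{c_0\Lambda_0}{2v_0^2}\Big)\nu+O(\nu^2),\qquad
-2\pi\epsilon=Y\nu+\frac{3c_0\Lambda_0^2-v_0^4}{4v_0}\,\nu^2+O(\nu^3).
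$$

Hence

$$
\frac{4v}\nu=-\frac{2\gamma}\epsilon+\frac{3c_0\Lambda_0^2-v_0^4}{Y}-\frac{2c_0\Lambda_0}{v_0^2}-4+O(\epsilon).
$$

Substitution into (4.2) proves (1.10) and (1.11).

### 4.2 Trapped fermions and the Gaussian ensembles

Take $V=x^2$ on $\mathbb R$. For $\beta=2$, the choice $f=x^2$ gives the potential energy of the rightmost fermions in a harmonic trap, studied in [2].

**The typical value at $\kappa=1/2$.** Here $\rho_*=\sqrt{2-x^2}/\pi$ and $q_*=0$. Integration by parts in (1.3) gives

$$
\tau=\frac1{2\pi^2}\int_0^{\pi/2}\frac{f(\sqrt2\cos\theta)-f(0)}{\cos\theta}\,d\theta.
$$

Also $\sigma^2=\frac14\sum_{n\ge1}nh_n^2$, where $h_n$ are the cosine coefficients of $(f-f(0))\mathbf 1_{x>0}$ as a function of $\theta$.

For $f=x^2$ we get $\tau=1/\pi^2$, so $g\sim-\sqrt2\,\mu^2/\pi$. The non-zero coefficients are $h_2=1/2$ and $|h_n|=8/(\pi n|n^2-4|)$ for odd $n$. Partial fractions give $\sum_{n\text{ odd}}1/(n(n^2-4)^2)=1/8$, so $\sigma^2=1/8+2/\pi^2$. By (1.8),

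$$
\ln\big(\Phi_{1/2}-\hat\Phi_{1/2}\big)\sim-\frac{(\pi^2+16)^2}{16\pi^2\,\epsilon^2}\qquad(\epsilon\to0^\pm).\tag{4.3}
$$

This is the point where the two lines of [2] cross. The gas has a gap on both sides, as found there. Equation (4.3) shows that the large deviation function is nevertheless singular.

Two other choices of $f$, continued as bounded functions outside $[-2,2]$, show the remaining possibilities.

- For $f=x^3$, $\tau=\sqrt2/(4\pi)$ and $g\sim3\mu^3/16$. This monotonic observable has a one-sided singularity with $m=3$.
- For $f=x^4-x^2$, $\tau=1/(3\pi^2)$ and $g\sim\sqrt2\,\mu^2/(3\pi)$. No gap opens on either side, and $\Phi_{1/2}$ is analytic at the typical value.

**The second transition line.** Let $f=x^2$ and $\kappa\neq1/2$. We check the hypotheses at the point where the truncation point reaches the origin.

For $\mu>-1$, let $\rho^\mu$ be the equilibrium measure of $W=x^2(1+\mu\mathbf 1_{x>0})$. Since $W$ is strictly convex, the support is an interval with $0$ in its interior, and the variational inequality is strict outside it [10, Section IV.1]. For two soft edges, Tricomi's formula takes the form

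$$
\rho^\mu(x)=\frac{\omega(x)}{2\pi^2}\int_a^d\frac{K(x,t)}{\omega(t)}\,dt.
$$

The kernel $K$ lies between two positive constants, so $\rho^\mu\asymp\omega$. The density is Hölder continuous because $W'$ is Lipschitz.

The mass $\rho^\mu((0,\infty))$ is continuous in $\mu$, equals $1/2$ at $\mu=0$, and tends to $0$ as $\mu\to\infty$. By scaling and reflection, replacing $1+\mu$ by its inverse exchanges this mass with its complement. It therefore equals $\kappa$ at some $\mu_*\ne0$.

In terms of $Q$, the functional (2.1) is

$$
-\iint\ln|Q(t)-Q(t')|\,dt\,dt'+\int_0^1(1+\mu_*\mathbf 1_{t>1-\kappa})\,Q^2\,dt.
$$

It is strictly convex on increasing functions, which is McCann's displacement convexity [15]. At $\rho=\rho^{\mu_*}$, its first variation along a displacement $\xi$ is

$$
\int W'\xi\,d\rho-\iint\frac{\xi(x)-\xi(t)}{x-t}\,\rho(dx)\rho(dt).
$$

This vanishes, as one sees by removing a strip around the diagonal and using $2\,\mathrm{PV}\!\int\rho(dt)/(x-t)=W'(x)$. So $\rho^{\mu_*}$ is the unique minimiser, and (H1)–(H3) hold with $q_*=0$.

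Here $g=2\mu\hat q$ and $\tau>0$, so $g$ has a simple zero. The second transition of [2] is therefore of infinite order, and its singular part is (1.6) with $m=1$.

## 5 Conclusion

Near a regular one-cut density, the singular part of the large deviation function is fixed by two quantities: the force jump $g$ and the regular part $r$ of the density at the truncation point. Both come from the one-cut solution, so no elliptic integral is needed. As in the BCS theory of superconductivity [13], a logarithmic gap equation produces an exponentially small gap, and the energy changes by an amount proportional to its square. The table lists the cases treated above.

| Case | $m$ in $e^{-\mathrm{const}/\lvert\epsilon\rvert^m}$ | Singular sides |
|---|---|---|
| Typical value, $f'(q_*)\ne0$ | 1 | one |
| Typical value, $f$ monotonic, $f'$ with a zero of order $k$ | $k+1$ | one |
| Gaussian, $f=x^2$, second line | 1 | one |
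| Gaussian, $f=x^2$, $\kappa=1/2$ | 2 | both |
| Gaussian, $f=x^4-x^2$, $\kappa=1/2$ | – | none |

Our results are local in $s$, and they do not cover multi-cut ensembles or the limits $\kappa\to0,1$. They also take $N\to\infty$ first. In the interface model, $N^2(\Phi_\kappa-\hat\Phi_\kappa)$ is of order one when $\epsilon\approx\gamma/\ln N$, which is also where the gap is comparable to the level spacing. This suggests a finite-$N$ crossover on that scale, which we have not established.

## Appendix A. Support of the minimisers (proof of Lemma 1)

**Convergence.** Add $\ln(1+|x|)+\ln(1+|t|)$ to the interaction kernel, which makes it non-negative, and subtract $2\ln(1+|x|)$ from the potential. By (H1) and Fatou's lemma, $\mathscr E+\mu T$ is jointly lower semicontinuous in $(\mu,\rho)$. On its sublevel sets, $\int\ln(1+|x|)\,d\rho$ is uniformly bounded. So minimisers exist, and by the uniqueness in (H2) they converge weakly to $\rho_*$ as $\mu\to\mu_*$.

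A minimiser has no atoms. Split it into its lower part $\rho_1$, of mass $1-\kappa$, and its upper part $\rho_2$. Let $b=\max\operatorname{supp}\rho_1$ and $c=\min\operatorname{supp}\rho_2$. Both tend to $q_*$, since $\rho_*(q_*)>0$.

**Variational conditions.** Replacing $\rho_1$ by a measure of the same mass on $D\cap(-\infty,c]$ leaves $T$ unchanged. So $\rho_1$ is an ordinary equilibrium measure on that set, in the field created by $V$ and $\rho_2$. Likewise, $\rho_2$ is an equilibrium measure on $D\cap[b,\infty)$, in the field created by $V+\mu f$ and $\rho_1$.

By [10, Theorem I.1.3], $\psi_i\le0$ on $\operatorname{supp}\rho_i$, and $\psi_i\ge0$ on the corresponding half-line outside a set of zero capacity. A logarithmic potential is at each point the limit of its one-sided averages. The second inequality therefore holds everywhere on the half-line.

**No distant charges.** Average $\psi_1\ge0$ over a fixed interval inside $(a_*,q_*)$, and $\psi_2\ge0$ over one inside $(q_*,d_*)$. Weak convergence gives $\limsup\ell_i\le\ell_{i*}$.

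We have $U\ge-\ln(1+|x|)-\mathrm{const}$, so (H1) confines all supports to one compact set. Suppose that points of $\operatorname{supp}\rho_i$ converge to $x$ as $\mu\to\mu_*$. Lower semicontinuity gives $\psi_{i*}(x)\le0$. By (H3), $x\in[a_*,q_*]$ if $i=1$, and $x\in[q_*,d_*]$ if $i=2$.

**No further gaps.** For every $x\in[a_*,d_*]$, including the edges,

$$
\int\frac{\rho_*(dt)}{(x-t)^2+\delta^2}\uparrow\infty\qquad(\delta\downarrow0).
$$

By compactness, for some fixed $\delta$ this integral exceeds any prescribed constant on a neighbourhood of $[a_*,d_*]$. By weak convergence the same holds for $\rho$ when $\mu$ is close to $\mu_*$.

Off the support, $U''=\int\rho(dt)/(x-t)^2$. This therefore dominates the bounded quantities $|V''|$ and $|\mu f''|$. On a gap inside the convex hull of $\operatorname{supp}\rho_i$, the function $\psi_i$ would be strictly convex and would vanish at both ends. It would then be negative inside, a contradiction. So both supports are intervals, and their endpoints converge as stated. ∎

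## Appendix B. Small gap expansions (proof of Lemma 2)

Let $\mathcal L_n$ be the set of polynomials of degree at most $n$ in $L$ whose coefficients are analytic in $u$ and in the other parameters.

**A basic integral.** Let $h$ be analytic near $[0,\delta]$, and let it depend analytically on parameters, which may include $u$. We claim that

$$
\int_\Delta^\delta\frac{h(x)\,dx}{\sqrt{x^2-u}}\in\mathcal L_1.\tag{B.1}
$$

By splitting the integral, we may assume that $h$ is analytic for $|x|<4\delta$. Substitute $x=(z+u/z)/2$. The measure becomes $dz/z$, and $z$ runs from $\Delta$ to $z_1=\delta+\sqrt{\delta^2-u}$.

By the symmetry $z\leftrightarrow u/z$, the Laurent series of $h$ has the form $h_0+\sum_{n\ge1}h_n\,(z^n+(u/z)^n)$. Cauchy's formula on $|z|=3\delta$ shows that the $h_n$ are analytic in $u$ and are $O((3\delta)^{-n})$. The integral equals

$$
h_0\ln\frac{z_1}\Delta+\sum_{n\ge1}\frac{h_n}n\big(z_1^n-(u/z_1)^n\big),
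$$

which proves (B.1).

The parts of our integrals that stay away from $q$ are analytic. Indeed, an affine change of variable fixes their endpoints and their square root weights. Since $1/\chi=(t-q)/P$, it follows that $\Gamma$, $B(a)$ and $B(d)$ belong to $\mathcal L_1$.

**The double integral.** Insert the first form of (3.6) into $\int_c^d\varphi\varrho$. For $t\in[c,d]$, the kernel $K(x,t)$ is jointly analytic. For $t\in[a,b]$, it is an analytic function minus $\mu f'(x)/(t-x)$.

Write $P(x)=((x-q)^2-u)/P(x)$. Two applications of (B.1) show that each jointly analytic part contributes an element of $\mathcal L_2$. What remains comes from a small square near $(q,q)$. Measuring $x$ and $t$ as distances from $q$, it has the form

$$
\int_\Delta^\delta\!\!\int_\Delta^\delta\frac{h(x,t)}{x+t}\,\frac{\sqrt{x^2-u}}{\sqrt{t^2-u}}\,dt\,dx,
$$

with $h$ analytic. The difference $h(x,t)-h(x,-x)$ is divisible by $x+t$, so it again contributes an element of $\mathcal L_2$. For the term $h(x,-x)$, a hyperbolic substitution gives

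$$
\int_\Delta^\delta\frac{\sqrt{x^2-u}\;dt}{(x+t)\sqrt{t^2-u}}=\operatorname{arccosh}\frac x\Delta-2\operatorname{artanh}\frac{\sqrt{x^2-u}}{z_1+x}.
$$

The last term is $\sqrt{x^2-u}$ times an analytic function of $(x,u)$, so (B.1) applies to it. The first term reduces to (B.1) after an integration by parts in $x$. Thus $I_\varphi\in\mathcal L_2$.

**The limit $\Delta\to0$ at fixed $p$.** We have $|K(x,t)|\le\mathrm{const}/(|x-q|+|t-q|)$ and $dt/\chi(t)=dP(t)$. Hence $|B(x)|\le\mathrm{const}\,(1+|\ln|x-q||)$, uniformly in $\Delta$. By dominated convergence, $B(a)$, $B(d)$ and $\int_c^d\varphi\chi B/(\pi\omega)$ tend to their values at $\Delta=0$.

By (3.6), $I_\varphi$ differs from the last integral by

$$
\Gamma\left(\int_q^d\frac{\varphi\,dx}{\pi\omega}-\int_c^d\frac{\varphi\chi\,dx}{\pi\omega}\right)=O(\Delta|L|).
$$

So all three quantities are continuous at $\Delta=0$. Their coefficients of $L$ and $L^2$ must vanish at $u=0$, and are therefore divisible by $u$. This proves (i).

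**The gap function.** Write $W'\omega=h+g(p)\,\omega(q)\mathbf 1_{t>q}$, where $h$ is Lipschitz near $q$. Let $J=\mathrm{PV}\!\int_a^d h\,dt/(t-q)$. Then

$$
\int_\Sigma\frac hP\,dt=J+o(1),\qquad \mathrm{PV}\!\int_a^d\frac{h\,dt}{t-x}=J+O\big(|(x-q)\ln|x-q||\big).
$$

For the step function,

$$
\int_c^d\frac{dt}P=\ln\frac{2(d-q)}\Delta+o(1),\qquad \mathrm{PV}\!\int_q^d\frac{dt}{t-x}=\ln\frac{d-x}{|x-q|}.
$$

This gives (3.7), and also (3.8) with remainder $o(1)$ and the same $r(p)$. Since $\Gamma\in\mathcal L_1$, the function $r$ is analytic and the remainder has the form stated in (3.8). ∎

## Appendix C. Linear response (proof of Lemma 3)

Take $\Delta=0$. The resolvent of (3.4) is $G=\mathcal B/y$, where

$$
\mathcal B(z)=1+\frac1{2\pi}\int_a^d\frac{W'(t)\omega(t)}{t-z}\,dt.
$$

The function $B$ is the mean of the two boundary values of $\mathcal B$. All derivatives below are taken at $p_*$.

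**Edges.** For $e\in\{a,d\}$ we have $\partial_e\omega(t)=\omega(t)/(2(e-t))$. Partial fractions give

$$
\partial_e\mathcal B(z)=-\frac{\mathcal B(z)-B(e)}{2(z-e)},\qquad \partial_eG(z)=\frac{B(e)}{2(z-e)\,y(z)}.
$$

At a soft edge, $\partial_eG=0$. Since $I_\varphi$ is the integral of $\varphi G/2\pi i$ along a fixed loop through $q$ around $(q,d]$, we get $\partial_eI_\varphi=0$.

The first identity shows that the total derivative of $B(e)$ with respect to $e$ is $B'(e)/2$, which is non-zero by (H3). If the other edge $e'$ is also soft, it shows that $\partial_eB(e')=0$.

**Truncation point.** We have $\partial_qB(e)=-g\,\omega(q)/(2\pi(q-e))=0$.

Moving $q$ by $\delta$ changes $W'$ by $O(\delta)$ on an interval of length $|\delta|$, because $\mu_*f'(q_*)=0$. This change is $o(\delta)$ in the Lebesgue space of exponent $4$, on which the Hilbert transform is bounded. Since $\omega^{-4/3}$ is integrable, Hölder's inequality shows that the density (3.4) changes by $o(\delta)$ in total variation. Only the lower limit of integration contributes, and

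$$
\partial_qI_\varphi=-\varphi(q_*)\,\rho_*(q_*).
$$

The Jacobian in the soft edges and $q$ is therefore diagonal and invertible. The hard edges are held fixed and are removed from the unknowns.

**Multiplier.** The kernel of Section 1.1 satisfies $\partial_xC(x,t)=\omega(t)/(2\pi^2\omega(x)(t-x))$ and $C(d_*,t)=0$. By (3.4),

$$
\partial_\mu\rho(x)=\partial_x\int_{q_*}^{d_*}C(x,t)f'(t)\,dt.
$$

Hence $\partial_\mu I_1=-\tau$ and, after an integration by parts, $\partial_\mu I_{f-f(q_*)}=-\sigma^2$.

Differentiating $I_1=\kappa$ along the analytic branch gives $\hat q'=-\tau/\rho_*(q_*)$. Differentiating $\hat s=\kappa f(q_*)+I_{f-f(q_*)}$ gives $\hat s'=-\sigma^2$. Finally, $\sigma^2>0$, because the sine series of $C$ is positive definite and $f'\not\equiv0$. ∎
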